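\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,esint,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\En}{\mathscr E}
\newcommand{\Per}{\mathscr P}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\Reg}{\mathcal R}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\m}{\mathbf m}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
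\newcommand{\dd}{\,{\rm d}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\fh}{f_{\rm hom}}
\newcommand{\ph}[1]{\langle #1\rangle_k}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1.}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\title[Phase transitions between ground states]{$\Gamma$-convergence and stochastic homogenisation of phase-transition functionals without growth conditions or prescribed wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the sharp-interface limit of scalar functionals
\[
\F_k(u,A)=\frac1{\e_k}\int_A f_k(x,u,\e_k\nabla u)\dx
\]
with Borel integrands that need not have a double-well structure. The pure phases are two arbitrary ground states of $\F_k$, and the only upper bound on $f_k$ concerns gradients not much larger than theirs. Once the ground-state energy is subtracted, a subsequence $\Gamma$-converges at every set of finite perimeter, with a surface density given by a cell formula. In a stationary medium the whole sequence converges almost surely. For two adjacent ground states of an ergodic medium we determine the full $\Gamma$-limit in the weak topology. The phases separate exactly when the surface tension is non-degenerate; otherwise the limit is an anisotropic total variation of the volume fraction. No smallness, symmetry or mixing assumption is made.
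\end{abstract}

\maketitle

\section{Introduction}

In the gradient theory of phase transitions an interface is a layer of width $\e$, across which a phase field passes from one zero of a double-well potential $W$ to the other. By the results of Modica and Mortola \cite{MoMo,Mo}, the energies $\int(\e^{-1}W(u)+\e|\nabla u|^2)\dx$ $\Gamma$-converge to a multiple of the interfacial area. Heterogeneous media lead to the functionals
\begin{equation}\label{F}
\F_k(u,A)=\frac1{\e_k}\int_A f_k(x,u,\e_k\nabla u)\dx,\qquad 0\le u\le1,\quad \e_k\to0 .
\end{equation}
Marziani \cite[Theorem 3.1]{Mar} considered Borel integrands satisfying
\begin{equation}\label{growth}
c_1\big(W(u)+|\xi|^p\big)\le f_k(x,u,\xi)\le c_2\big(W(u)+|\xi|^p\big),
\end{equation}
where $p>1$ and $W$ is continuous and vanishes only at $0$ and $1$. She proved that a subsequence $\Gamma$-converges to $\int_{S_u\cap A}f_\infty(x,\nu_u)\dd\Hn$, with $f_\infty$ given by a cell formula. She deduced almost sure homogenisation for stationary integrands which are lower semicontinuous in $(u,\xi)$. Earlier periodic and random results are in \cite{ABC,CFHP,Morfe}.

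Condition \eqref{growth} prescribes the growth of $f_k$. It also forces the pure phases to be the constants $0$ and $1$, with zero energy density. Fixed wells are kept in the later papers \cite{MW1,MW2,CFG} on other ratios of scales, and in \cite{Don} on second-order energies. Wells which depend on $x$ but not on $k$ are treated, for instance, in \cite{Bou,CDP}.

If the position or the depth of the wells oscillates on the scale $\e_k$, the pure phases oscillate too. They carry an energy of order $1/\e_k$, and what is left after subtracting it has no sign. The closest results we know in this situation are perturbative. Dirr, Lucia and Novaga \cite{DLN} treat a small periodic forcing term. Dirr and Orlandi \cite{DO} treat, for $n\ge3$, an independent random field whose strength vanishes like $1/|\log\e|$.

In this paper we remove both the growth condition and the wells. As pure phases we take any two ground states $a_k,b_k$, that is, minimisers under compact perturbations. We prove three results.
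\begin{enumerate}[label=(\arabic*)]
\item Compactness with respect to $\Gamma$-convergence, integral representation and the cell formula hold at all sets of finite perimeter (Theorem \ref{thm:main}). For the phases $0$ and $1$, the upper bound in \eqref{growth} is thus replaced by $f_k(x,0,0)=f_k(x,1,0)=0$ and boundedness of $f_k$ for $\xi$ in an arbitrarily small ball (Corollary \ref{cor:fixed}).
\item For stationary integrands and ground states the whole sequence converges almost surely, without any semicontinuity assumption (Theorem \ref{thm:hom}).
\item In an ergodic medium with adjacent ground states we find the whole $\Gamma$-limit for weak convergence, and a necessary and sufficient condition for phase separation (Theorem \ref{thm:full}). For Allen--Cahn integrands, adjacency just means that no third stationary ground state lies in between (Proposition \ref{prop:adj}).
\end{enumerate}
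Whether a particular medium has two distinct ground states, and whether its surface tension is non-degenerate, are questions about that medium which we do not address. In the plane, for example, a random field can make the ground state unique \cite{DO2}. We treat scalar fields and two phases at a time.

The usual fundamental estimate produces an error of the order of $\e_k$ times the total energy, which here is not small. We replace it by a truncation estimate whose error involves only an $L^1$ distance, and we subtract the bulk energy through a null Lagrangian. We then use the blow-up method of \cite{FM} and a covering argument as in \cite{BFM}. In the random case we integrate the cell problem over the position of the interface, an idea related to the use of the coarea formula in \cite{CT}. For (3) there is no a priori perimeter bound. We obtain compactness by testing against oscillating Lipschitz fields, and conclude by Lipschitz truncation as in \cite{CDM}. The ordering argument in Proposition \ref{prop:adj} goes back to Moser \cite{Moser}.

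\subsection*{Outline of the paper}
Sections \ref{s:set} and \ref{s:main} contain the setting and the statements. Section \ref{s:fund} is devoted to the fundamental estimate and Section \ref{s:prop} to the cell formula. Theorems \ref{thm:main}, \ref{thm:hom} and \ref{thm:full} are proved in Sections \ref{s:gamma}, \ref{s:hom} and \ref{s:full}, respectively. The Appendix constructs the vector field which defines the null Lagrangian.

\section{Setting of the problem and preliminaries}\label{s:set}

\subsection{Notation}
\begin{enumerate}[label=(\alph*)]
\item We fix $n\ge2$ and set $Y:=[0,1)^n$, $Q_\rho:=(-\rho/2,\rho/2)^n$. An \emph{$\e$-cell} is a set $\e(z+Y)$ with $z\in\Z^n$. Open balls are denoted by $B_\rho(x)$, and $B_\rho:=B_\rho(0)$.
\item We fix a Borel map $\nu\mapsto R_\nu$ from $\Sph$ to $O(n)$ with $R_\nu e_n=\nu$, and set $Q^\nu_\rho(x):=x+R_\nu Q_\rho$.
\item $u^\nu_x$ is the characteristic function of $\{y:(y-x)\cdot\nu\ge0\}$.
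\item $T(t):=(t\vee0)\wedge1$.
\item For $v\in BV_\loc(\R^n;\{0,1\})$, $S_v$ is the jump set and $\nu_v$ is the normal pointing towards $\{v=1\}$. We use freely the theory of sets of finite perimeter \cite{AFP}.
\end{enumerate}

\subsection{Setting of the problem}
Let $\e_k\to0$ and $\U:=\{u\in W^{1,1}_\loc(\R^n):0\le u\le1\}$. For $u\in\U$ set
\[
e_k(u):=\e_k^{-1}f_k(x,u,\e_k\nabla u),\qquad \F_k(u,A):=\int_Ae_k(u)\dx .
\]
We write ``$u=w$ near $\partial A$'' if $u=w$ a.e.\ outside a compact subset of $A$. A function $a\in\U$ is a \emph{ground state} if $\F_k(a,A)\le\F_k(u,A)$ whenever $A$ is bounded and open, $u\in\U$, and $u=a$ near $\partial A$.

We assume that, for some constants $r>0$, $q\in(1,\infty)$, $M>0$ and all $k$:
\begin{enumerate}[label=(f\arabic*)]
\item\label{f1} (measurability) $f_k\colon\R^n\times[0,1]\times\R^n\to[0,+\infty]$ is a Borel function;
\item\label{f2} (pure phases) $a_k$ and $b_k$ are ground states of $\F_k$;
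\item\label{f3} (local bound) there is $\Lambda_k\ge0$, with $\fint_{x+Q_{\e_k}}\Lambda_k^q\le M^q$ for all $x$, such that for a.e.\ $x$ and all $u\in[0,1]$
\[
f_k(x,u,\xi)\le\Lambda_k(x)\quad\text{if }\ |\xi|\le2r+\e_k|\nabla a_k(x)|+\e_k|\nabla b_k(x)| .
\]
\end{enumerate}

\begin{remark}\label{rem:ex}
These assumptions hold in the following two cases.
\begin{enumerate}[label=(\alph*)]
\item $f_k(x,0,0)=f_k(x,1,0)=0$ and $f_k\le M$ for $|\xi|\le2r$, with $a_k=0$ and $b_k=1$.
\item $c|\xi|^p-C\le f_k\le C(1+|\xi|^p)$ with $p>1$, and $a_k,b_k$ are \emph{any} ground states. Indeed, rescale to $\e_k=1$ and compare a ground state $a$ with $(1-\eta)a+\eta t$, where $\eta$ is a cut-off function and $t\in[0,1]$. Hole filling gives Caccioppoli's inequality. Gehring's lemma then bounds $|\nabla a|^{pq}$ uniformly in $L^1$ of unit cubes, for some $q>1$; see \cite{GG}.
\end{enumerate}
\end{remark}

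For $s\colon\R^n\to[0,1]$ we set
\[
\ph s:=a_k+s(b_k-a_k),
\]
and we call $s$ \emph{slow} if $\Lip(s)\le r/\e_k$. A \emph{profile} is an $r$-Lipschitz function ${\rm u}\colon\R\to[0,1]$ equal to $\chi_{(0,\infty)}$ outside a bounded interval. It defines the slow functions $\bar u^\nu_{x,\e_k}(y):={\rm u}((y-x)\cdot\nu/\e_k)$. Unless otherwise stated, $C$ depends only on $n,r,q,M$ and the profiles in use.

By Lemma \ref{lem:flux} there are vector fields $J_k$, which we fix, such that
\begin{equation}\label{flux}
\Div J_k=e_k(b_k)-e_k(a_k),\qquad\sup_x\fint_{x+Q_{\e_k}}|J_k|^q\le C .
\end{equation}
If $e_k(a_k)=e_k(b_k)$ we take $J_k=0$. After enlarging $\Lambda_k$ and $M$ we may assume $|J_k|\le\Lambda_k$. The sequence $(\Lambda_k)$ is bounded in $L^q_\loc$, and all its weak limit points are at most $M$. Hence the weak limit points of $(J_k)$ are bounded.

For slow $s$ and bounded open $A$ we define
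\begin{gather}
N_k(s):=e_k(a_k)+\Div(sJ_k)=(1-s)e_k(a_k)+s\,e_k(b_k)+J_k\cdot\nabla s,\notag\\
\m_k(s,A):=\inf\big\{\F_k(u,A):u\in\U,\ u=\ph s\text{ near }\partial A\big\}-\int_AN_k(s)\dx .\label{m}
\end{gather}
We abbreviate $\m_k(x,\nu,\rho):=\m_k(\bar u^\nu_{x,\e_k},Q^\nu_\rho(x))$ and set
\[
f'(x,\nu):=\limsup_{\rho\to0}\liminf_{k\to\infty}\frac{\m_k(x,\nu,\rho)}{\rho^{n-1}},\qquad
f''(x,\nu):=\limsup_{\rho\to0}\limsup_{k\to\infty}\frac{\m_k(x,\nu,\rho)}{\rho^{n-1}} .
\]
In the case of Remark \ref{rem:ex}(a) we have $N_k=0$, and these are the cell formulas of \cite{Mar}.

Since $e_k(u)-e_k(a_k)$ has no sign, we localise with weights. A \emph{weight} is a compactly supported Lipschitz function $\varphi\ge0$, and
\[
\G_k(u,\varphi):=\int_{\R^n}\varphi\,\big(e_k(u)-e_k(a_k)\big)\dx\in(-\infty,+\infty].
\]

\section{Statements of the main results}\label{s:main}

\subsection{$\Gamma$-convergence}
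\begin{theorem}[$\Gamma$-convergence]\label{thm:main}
Assume \ref{f1}--\ref{f3}. There is a subsequence along which $J_k\rightharpoonup J$ in $L^q_\loc$ and $f'=f''=:f_\infty$ everywhere, where $f_\infty$ is a bounded Borel function independent of the profile. Set
\[
\G_\infty(v,\varphi):=\int_{S_v}\varphi\,f_\infty(x,\nu_v)\dd\Hn-\int_{\R^n}v\,J\cdot\nabla\varphi\dx .
\]
Along any such subsequence the following hold for every $v\in BV_\loc(\R^n;\{0,1\})$ and every weight $\varphi$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $u_k\in\U$ and $u_k-\ph v\to0$ in $L^1(\{\varphi>0\})$, then
\[
\liminf_k\G_k(u_k,\varphi)\ge\G_\infty(v,\varphi).
\]
\item There are $u_k\in\U$ with $u_k-\ph v\to0$ in $L^1_\loc(\R^n)$ and $\G_k(u_k,\varphi)\to\G_\infty(v,\varphi)$. They can be chosen equal to $\ph v$ outside an $o(1)$-neighbourhood of $\supp|Dv|$ and, if $a_k\le b_k$, with $a_k\le u_k\le b_k$.
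\end{enumerate}
\end{theorem}

In the next statement $\F_k(u,A)$ is given by \eqref{F} for $u\in W^{1,1}(A;[0,1])$, and is $+\infty$ for all other $u\in L^1(A)$.

\begin{corollary}[Fixed phases]\label{cor:fixed}
Let $f_k$ satisfy \ref{f1}, $f_k(x,0,0)=f_k(x,1,0)=0$, and $f_k\le M$ for $|\xi|\le2r$. Along the subsequence of Theorem \ref{thm:main}, for every bounded open Lipschitz set $A$ and every $v\in BV(A;\{0,1\})$,
\[
\Gamma(L^1(A))\text{-}\lim_k\F_k(v,A)=\int_{S_v\cap A}f_\infty(x,\nu_v)\dd\Hn .
\]
Suppose also that $f_k\ge w(u)(1+|\xi|)$, with $w$ continuous on $[0,1]$ and positive on $(0,1)$. Then the functionals are equi-coercive, and the $\Gamma$-limit is $+\infty$ outside $BV(A;\{0,1\})$.
\end{corollary}

Under \eqref{growth} all these hypotheses hold, with any $r$ and $w=\frac{c_1}2\min\{W,W^{(p-1)/p}\}$. So the corollary contains \cite[Theorem 3.1]{Mar}; the bounds on $f_\infty$ stated there follow by comparing cell formulas. It also covers unrelated growth from above and below, exponential growth, and gradient constraints.

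\subsection{Homogenisation}
Let $(\Omega,\mathcal T,P)$ be a complete probability space with a $P$-preserving action $(\tau_z)_{z\in\Z^n}$, and let $\mathcal I$ be the $\sigma$-algebra of invariant sets. A jointly measurable function $X(\omega,x,\dots)$ is \emph{stationary} if $X(\omega,x+z,\dots)=X(\tau_z\omega,x,\dots)$ for $z\in\Z^n$. We discard invariant null sets when convenient, and assume:
\begin{enumerate}[label=(F)]
\item\label{FF} $f,a,b,\Lambda$ are stationary and almost surely satisfy \ref{f1}--\ref{f3} with $\e_k=1$ and deterministic $r,q,M$.
\end{enumerate}
By Lemma \ref{lem:flux} the corresponding field in \eqref{flux} can be chosen stationary, with zero conditional mean. We obtain $f_k,a_k,b_k,\Lambda_k,J_k$ by replacing $x$ with $x/\e_k$. We write $\m_\omega$ for \eqref{m} with $\e_k=1$. Periodic media correspond to $\Omega$ being a point.

\begin{theorem}[Stochastic homogenisation]\label{thm:hom}
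Assume \ref{FF}. Almost surely the limit
\[
\fh(\omega,\nu):=\lim_{R\to\infty}R^{1-n}\,\m_\omega\big(\bar u^\nu_{Rx,1},Q^\nu_R(Rx)\big)
\]
exists for all $x$, $\nu$ and all profiles, and depends neither on $x$ nor on the profile. For every sequence $\e_k\to0$, statements {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:main} hold along the whole sequence, with
\[
\G_\infty(v,\varphi)=\int_{S_v}\varphi\,\fh(\omega,\nu_v)\dd\Hn .
\]
The same is true of Corollary \ref{cor:fixed}, under its hypotheses. The positively one-homogeneous extension of $\fh(\omega,\cdot)$ is convex. Moreover $\fh(\cdot,\nu)$ is measurable and invariant, hence deterministic if the action is ergodic.
\end{theorem}

\subsection{Compactness and the full $\Gamma$-limit}
Assume now \ref{FF}, that the action is ergodic, that $a\le b$, and that $\bar a<\bar b$, where $\bar X:=\E\int_YX\dx$. Let $D$ be a bounded open convex set containing the origin. On the measurable functions $u\colon\R^n\to[0,1]$, with the compact metrisable weak$^*$ topology, define
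\[
\En_k(u):=\begin{cases}\F_k(u,D)-\F_k(a_k,D)&\text{if }u\in\U,\ a_k\le u\le b_k,\ u=a_k\text{ outside }D,\\+\infty&\text{otherwise.}\end{cases}
\]
By \ref{f2}, $\En_k\ge0$. The constraint $a_k\le u\le b_k$ plays the role of $0\le u\le1$ in \cite{Mar}.

\begin{definition}
The ground states $a$ and $b$ are \emph{adjacent} if almost surely the following holds. Whenever $\e_k\to0$ and $\sup_k\En_k(u_k)<\infty$, there are $v_k\in BV(\R^n;\{0,1\})$, vanishing outside a fixed bounded set, such that
\begin{equation}\label{adj}
\|u_k-\ph{v_k}\|_{L^1(\R^n)}+\e_k|Dv_k|(\R^n)\to0 .
\end{equation}
\end{definition}

This only excludes a third phase on the scale $\e_k$. It allows perimeters of size $o(1/\e_k)$, and hence mixing on every intermediate scale.

Let $\sigma$ be the one-homogeneous extension of $\fh$, and let $\W:=\{p:p\cdot\xi\le\sigma(\xi)\text{ for all }\xi\}$. For bounded, compactly supported $v$ set
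\[
\Per(v):=\sup\Big\{-\int v\Div p\dx:p\in C^1(\R^n;\W)\Big\}=\sup_{\delta>0}\int\sigma\big(\nabla(v*\varrho_\delta)\big)\dx,
\]
where $\varrho_\delta$ is a standard mollifier. For $v\in BV(\R^n;\{0,1\})$ this equals $\int_{S_v}\sigma(\nu_v)\dd\Hn$. We call $\sigma$ \emph{non-degenerate} if $\sigma(\nu)+\sigma(-\nu)>0$ for all $\nu\in\Sph$, that is, if $\W$ has interior points.

\begin{theorem}[Full $\Gamma$-limit]\label{thm:full}
Let $a$ and $b$ be adjacent. Almost surely, for every sequence $\e_k\to0$, the functionals $\En_k$ $\Gamma$-converge in the weak$^*$ topology to
\[
\En_{\rm hom}(u):=\begin{cases}\Per(v)&\text{if }u=\bar a+v(\bar b-\bar a),\ v\in\mathcal V,\ v=0\text{ outside }D,\\+\infty&\text{otherwise,}\end{cases}
\]
where $\mathcal V$ is as follows.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\sigma$ is non-degenerate, then $\mathcal V=BV(\R^n;\{0,1\})$. Moreover, every sequence of bounded energy has a subsequence with $u_k-\ph v\to0$ in $L^1(\R^n)$ for some $v\in\mathcal V$.
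\item If $\sigma$ is degenerate, then $\mathcal V=L^\infty(\R^n;[0,1])$.
\end{enumerate}
\end{theorem}

\begin{proposition}[Allen--Cahn integrands]\label{prop:adj}
Let $f=\mathbf A(\omega,x)\xi\cdot\xi+V(\omega,x,u)$. Assume that $\mathbf A$ is symmetric, bounded and uniformly elliptic, that $V\ge0$ is uniformly bounded in $C^{1,1}([0,1])$ as a function of $u$, and that $\partial_uV(\omega,x,0)\le0\le\partial_uV(\omega,x,1)$. Then $a$ and $b$ are adjacent if and only if there is no other stationary ground state $c$ with $a\le c\le b$.
\end{proposition}

Here \ref{f3} is automatic by Remark \ref{rem:ex}(b). Nothing is assumed about the number, the position or the depth of the wells of $V$.

\begin{remark}
Both alternatives in Theorem \ref{thm:full} occur. The first holds under \eqref{growth}. For the second take $f=|\xi|^2+\theta_{\lfloor x_1\rfloor}u^2(1-u)^2$, with independent $\theta_j$ uniformly distributed on $\{0,1\}$. Stationary ground states have zero mean energy, so they are $0$ and $1$. An affine transition across a run of $N$ vanishing $\theta_j$ costs $1/N$ per unit area, so $\sigma(\pm e_1)=0$.
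\end{remark}

\section{The fundamental estimate}\label{s:fund}

In this section $k$ is fixed and $\e=\e_k$. Let $s$ be slow, let $u\in\U$, and let $g\ge0$ satisfy $\Lip(g)\le r/\e$. The function
\begin{equation}\label{cut}
w:=\big(u\vee(\ph s-g)\big)\wedge(\ph s+g)
\end{equation}
lies between $u$ and $\ph s$, so it belongs to $\U$. Almost everywhere on $\{g\ge|u-\ph s|\}$ we have $w=u$ and $\nabla w=\nabla u$. Elsewhere $w=\ph s\pm g$, and $\e|\nabla w|\le2r+\e|\nabla a_k|+\e|\nabla b_k|$. Hence \ref{f1} and \ref{f3} give
\begin{equation}\label{cut-est}
e_k(w)\le e_k(u)+\e^{-1}\Lambda_k\,\chi_{\{g<|u-\ph s|\}}\quad\text{a.e.}
\end{equation}

Set $Z(s):=\{0<s<1\}$, let $Z^*(s)$ be its $(1+1/r)\e$-neighbourhood, and put
\[
\lambda_k(s,E):=\frac1\e\int_{E\cap Z^*(s)}\Lambda_k\dx .
\]
Since $\nabla s=0$ a.e.\ outside $Z(s)$, we have
\begin{equation}\label{layer}
|e_k(\ph s)-N_k(s)|\le C\e^{-1}\Lambda_k\,\chi_{Z(s)}\quad\text{a.e.}
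\end{equation}

\begin{lemma}\label{lem:m}
Let $s,s'$ be slow and let $A$ be bounded and open.
\begin{enumerate}[label=\rm(\roman*)]
\item If $s=s'$ on $A$ outside a compact subset of $A$, then $\m_k(s,A)=\m_k(s',A)$. Moreover $\m_k(0,A)=\m_k(1,A)=0$.
\item If $A_1,\dots,A_N$ are disjoint open subsets of $A$, then
\[
\m_k(s,A)\le\sum_i\m_k(s,A_i)+\frac C\e\int_{(A\setminus\bigcup_iA_i)\cap Z(s)}\Lambda_k\dx .
\]
\item $|\m_k(s,A)|\le C\lambda_k(s,A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the two problems have the same competitors on $A$, and $\int_A\Div((s-s')J_k)\dx=0$. The second claim is \ref{f2}. Statement (ii) and the upper bound in (iii) follow from \eqref{layer} by pasting competitors into $\ph s$.

For the lower bound we may assume $Z(s)\ne\emptyset$. Let $u$ be a competitor, and define $w$ by \eqref{cut} with $g=\frac r\e(\dist(\cdot,Z(s))-\e)^+$. By \eqref{cut-est},
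\[
\F_k(w,A)\le\F_k(u,A)+\lambda_k(s,A).
\]
The function $w-\ph s$ vanishes on $Z(s)$ and near $\partial A$. Thus $a_k+(1-s)(w-\ph s)$ equals $w$ on $\{s=0\}$ and $a_k$ elsewhere, and it is a competitor for $a_k$. Likewise $b_k+s(w-\ph s)$ is a competitor for $b_k$. Adding the two minimality inequalities gives $\F_k(w,A)\ge\F_k(\ph s,A)$. We conclude by \eqref{layer}.
\end{proof}

\begin{proposition}[Fundamental estimate]\label{prop:fund}
Let $A$ be bounded and open, $u\in\U$, and $s$ slow. Let $\varphi\ge0$, and let $\psi$ and $\psi+\varphi$ be $L$-Lipschitz. Assume that $\varphi\,(u-\ph s)=0$ near $\partial A$, and set $U_t:=\{x\in A:\psi(x)<t<\psi(x)+\varphi(x)\}$. Then
\[
\int_\R\m_k(s,U_t)\dt\le\int_A\varphi\,\big(e_k(u)-N_k(s)\big)\dx+\frac{2L}r\int_{A\cap\{\varphi>0\}}\Lambda_k|u-\ph s|\dx .
\]
\end{proposition}

\begin{proof}
A compact subset of $U_t$ lies in $U_{t'}$ for $t'$ close to $t$. Hence $\m_k(s,U_t)-\int_{U_t}(e_k(\ph s)-N_k(s))\dx$ is upper semicontinuous in $t$, and the integrand on the left is measurable.

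For $\eta>0$ define $w_t$ by \eqref{cut} with
\[
g_t:=\frac r{L\e}\big(\min\{t-\psi,\ \psi+\varphi-t\}-\eta\big)^+ .
\]
Then $w_t=\ph s$ near $\partial U_t$, and \eqref{cut-est} yields
\[
\m_k(s,U_t)\le\int_{U_t}\big(e_k(u)-N_k(s)\big)\dx+\frac1\e\int_{U_t\cap\{g_t<|u-\ph s|\}}\Lambda_k\dx .
\]
A point $x\in A$ lies in $U_t$ for a set of $t$ of measure $\varphi(x)$. It lies in the last domain of integration for a set of $t$ of measure at most $2\eta+2L\e|u-\ph s|(x)/r$. Integrate in $t$ and let $\eta\to0$.
\end{proof}

For $v\in BV_\loc(\R^n;\{0,1\})$ we use the regularisation
\[
\Reg_kv(x):=T\Big(3\fint_{B_{3n\e/r}(x)}v\dd y-1\Big).
\]
It is slow, and $\Reg_ku^\nu_x=\bar u^\nu_{x,\e}$ for a particular profile.

\begin{lemma}\label{lem:reg}
Let $E$ be a Borel set and $E':=E+B_{C\e}$. At most $C\e^{1-n}|Dv|(E')$ $\e$-cells meet $E\cap Z^*(\Reg_kv)$. Moreover
\[
\lambda_k(\Reg_kv,E)\le C|Dv|(E'),\qquad\|\Reg_kv-v\|_{L^1(E)}\le C\e|Dv|(E').
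\]
\end{lemma}

\begin{proof}
At a point of $Z(\Reg_kv)$ the average of $v$ lies in $(1/3,2/3)$. By the relative isoperimetric inequality, $|Dv|$ gives mass at least $\e^{n-1}/C$ to the $C\e$-neighbourhood of each cell in question. These neighbourhoods have bounded overlap. This proves the count and, by \ref{f3}, the bound on $\lambda_k$. The last bound follows from $T(3v-1)=v$ and the translation estimate in $BV$.
\end{proof}

\section{Properties of $f'$, $f''$}\label{s:prop}

By Lemma \ref{lem:m}(iii), $|\m_k(\bar u^\nu_{x,\e_k},Q)|\le C\rho^{n-1}$ for every cube $Q$ of side $\rho\ge\e_k$. In particular $f'$ and $f''$ are bounded.

\begin{lemma}\label{lem:comp}
Let $Q\Subset\tilde Q$ be open cubes. Let $h_k,\tilde h_k$ be the regularisations of $h=u^\nu_x$ and $\tilde h=u^{\tilde\nu}_{\tilde x}$ by two possibly different profiles. Then
\begin{multline*}
\limsup_k\big(\m_k(\tilde h_k,\tilde Q)-\m_k(h_k,Q)\big)\\
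\le C\,\Hn\big((S_h\cup S_{\tilde h})\cap\overline{\tilde Q}\setminus Q\big)+C\,\Hn\big(\partial Q\cap\{h\ne\tilde h\}\big).
\end{multline*}
\end{lemma}

\begin{proof}
Let $d:=r\dist(\cdot,Q)/\e_k$ and $s_k:=(h_k\wedge T(2-d))\vee(\tilde h_k\wedge T(d))$. This function is slow. It equals $h_k$ on $Q$ and, for large $k$, $\tilde h_k$ near $\partial\tilde Q$. It equals $0$ or $1$ wherever $h_k=\tilde h_k\in\{0,1\}$. So $Z(s_k)$ lies within distance $C\e_k$ of $S_h\cup S_{\tilde h}\cup(\partial Q\cap\{h\ne\tilde h\})$. Apply Lemma \ref{lem:m}(i),(ii) and count the $\e_k$-cells that meet $Z(s_k)\cap\tilde Q\setminus Q$.
\end{proof}

Consequently, for $\rho_1<\rho_2$ and as $(y,R_\mu)\to(x,R_\nu)$,
\begin{equation}\label{comp}
\limsup_k\big(\m_k(x,\nu,\rho_2)-\m_k(y,\mu,\rho_1)\big)\le C(\rho_2^{n-1}-\rho_1^{n-1})+o(1).
\end{equation}
The same holds with $(x,\nu)$ and $(y,\mu)$ exchanged, and the two profiles may differ.

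\begin{proposition}\label{prop:cell}
Along a subsequence, $f'=f''$ everywhere, and this function is Borel and independent of the profile.
\end{proposition}

\begin{proof}
Choose a countable set $\mathcal D$ of pairs $(y,\mu)$ such that the pairs $(y,R_\mu)$ are dense in $\R^n\times\{R_\nu:\nu\in\Sph\}$. Fix one profile, and extract a subsequence along which $\m_k(y,\mu,\rho)$ converges for all $(y,\mu)\in\mathcal D$ and all rational $\rho>0$. For such $\rho$ set
\[
\hat m(x,\nu,\rho):=\inf_{\delta>0}\sup\Big\{\lim_k\m_k(y,\mu,\rho):(y,\mu)\in\mathcal D,\ |y-x|+|R_\mu-R_\nu|<\delta\Big\}.
\]
This is upper semicontinuous in $(x,R_\nu)$, hence Borel in $(x,\nu)$. For $\rho_1<\rho<\rho_2$ and any profile, \eqref{comp} gives
\begin{align*}
\limsup_k\m_k(x,\nu,\rho_2)&\le\hat m(x,\nu,\rho)+C(\rho_2^{n-1}-\rho^{n-1}),\\
\hat m(x,\nu,\rho)&\le\liminf_k\m_k(x,\nu,\rho_1)+C(\rho^{n-1}-\rho_1^{n-1}).
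\end{align*}
Let the radii tend to $0$ with ratios tending to $1$. We obtain
\[
f''(x,\nu)\le\limsup_{\mathbb Q\ni\rho\to0}\rho^{1-n}\hat m(x,\nu,\rho)\le f'(x,\nu)\le f''(x,\nu).\qedhere
\]
\end{proof}

\section{$\Gamma$-convergence and integral representation}\label{s:gamma}

Proposition \ref{prop:cell} and \eqref{flux} provide the subsequence in Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)}]
We may assume that the liminf is not $+\infty$ and, passing to a subsequence, that it is a limit of finite values. For Lipschitz $\zeta$ bounded in modulus by a multiple of $\varphi$, set
\[
I_k(\zeta):=\int\zeta\,\big(e_k(u_k)-e_k(a_k)\big)\dx+\int v\,J\cdot\nabla\zeta\dx .
\]
Let $\zeta\ge0$, and let $s_k$ be slow with $s_k\to h$ in $L^1_\loc$. We have $\int\zeta N_k(s_k)=\int\zeta e_k(a_k)-\int s_kJ_k\cdot\nabla\zeta$. Proposition \ref{prop:fund} with $\psi=0$, together with the bounds on $\Lambda_k$ and $J$, gives
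\begin{equation}\label{key}
\int_0^\infty\m_k(s_k,\{\zeta>t\})\dt\le I_k(\zeta)+C\Lip(\zeta)\int_{\{\zeta>0\}}|v-h|\dx+o(1).
\end{equation}

\step{1: a limit measure}
Take $s_k=\Reg_kv$ in \eqref{key}. Lemmas \ref{lem:m}(iii) and \ref{lem:reg} give $\liminf_kI_k(\zeta)\ge-C_0\int\zeta\dd|Dv|$ for $\zeta\ge0$. On the Lipschitz functions on a closed ball $B\supset\supp\varphi$, consider the linear forms
\[
L_k(\zeta):=I_k(\varphi\zeta)+C_0\int\varphi\zeta\dd|Dv| .
\]
They satisfy $\liminf_kL_k(\zeta)\ge0$ for $\zeta\ge0$, so $L_k(1)$ has a finite limit. Testing with $\|\zeta\|_\infty\pm\zeta$ gives $\limsup_k|L_k(\zeta)|\le\|\zeta\|_\infty\lim_kL_k(1)$. By separability and the Riesz theorem, along a further subsequence there is a finite signed measure $\gamma\ge-C_0\varphi|Dv|$ on $B$ such that $I_k(\varphi\zeta)\to\int\zeta\dd\gamma$ for all Lipschitz $\zeta$.

The part of $\gamma$ singular with respect to $|Dv|$ is non-negative. It therefore suffices to show that $\vartheta:={\rm d}\gamma/{\rm d}|Dv|\ge\varphi f_\infty(\cdot,\nu_v)$ holds $|Dv|$-a.e. Where $\varphi=0$ this is clear.

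\step{2: blow-up}
For $|Dv|$-a.e.\ $x$ with $\varphi(x)>0$, the point $x$ lies in the reduced boundary and $\big|\gamma-\vartheta(x)|Dv|\big|(B_\rho(x))=o(\rho^{n-1})$. Fix such a point, set $\nu:=\nu_v(x)$, and fix $\eta\in(0,1)$. Take a Lipschitz $\zeta_1$ with values in $[0,1]$, supported in $Q_1^\nu(0)$ and equal to $1$ on $Q^\nu_{1-\eta}(0)$. Put $\zeta_\rho:=\zeta_1((\cdot-x)/\rho)$.

For $t\in(0,1)$ and large $k$, Lemma \ref{lem:m}(ii) gives
\[
\m_k(x,\nu,\rho)\le\m_k\big(\bar u^\nu_{x,\e_k},\{\zeta_\rho>t\}\big)+C\eta\rho^{n-1}.
\]
Hence, by \eqref{key} with $s_k=\bar u^\nu_{x,\e_k}$, for small $\rho$
\[
\liminf_k\m_k(x,\nu,\rho)\le\int\frac{\zeta_\rho}\varphi\dd\gamma+\frac{C\Lip(\zeta_1)}\rho\int_{Q^\nu_\rho(x)}|v-u^\nu_x|\dd y+C\eta\rho^{n-1}.
\]
Passing to subsequences has not decreased the left-hand side. Divide by $\rho^{n-1}$ and let $\rho\to0$. De Giorgi's blow-up theorem yields
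\[
f_\infty(x,\nu)\le\frac{\vartheta(x)}{\varphi(x)}\int_{\nu^\perp}\zeta_1\dd\Hn+C\eta .
\]
The claim follows as $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(ii)}]
Here $C$ may also depend on $v$ and $\varphi$. We use the profile generated by $\Reg_k$. Fix an open ball $U\supset\supp\varphi$ and $\eta\in(0,1/2)$.

\step{1: covering}
For $|Dv|$-a.e.\ $x\in U$, with $\nu=\nu_v(x)$, there are arbitrarily small $\rho\le\eta$ for which $Q=Q^\nu_\rho(x)\Subset U$ satisfies
\begin{gather}
|Dv|(\partial Q)=0,\qquad\int_{\partial Q}|v-u^\nu_x|\dd\Hn\le\eta\rho^{n-1},\qquad\rho^{n-1}\le2|Dv|(Q),\notag\\
\varphi(x)\limsup_k\m_k(x,\nu,(1-\eta)\rho)\le\int_Q\varphi f_\infty(\cdot,\nu_v)\dd|Dv|+C\eta\rho^{n-1}.\label{good}
\end{gather}
The first line follows from the blow-up theorem and Fubini's theorem. The second holds for all small $\rho$ at Lebesgue points of $\varphi f_\infty(\cdot,\nu_v)$, because $f_\infty=f''$ is bounded.

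By Morse's covering theorem \cite[Theorem 1.147]{FL}, a fine cover by closed centred cubes of arbitrary orientation contains a disjoint subfamily covering $|Dv|$-almost everything. So we find finitely many such cubes $Q_i=Q^{\nu_i}_{\rho_i}(x_i)$, with disjoint closures and $|Dv|(U\setminus\bigcup_iQ_i)\le\eta$. Note that $\sum_i\rho_i^{n-1}\le C$ and $\sum_i\rho_i^n\le C\eta$.

Let $Q_i':=Q^{\nu_i}_{(1-\eta)\rho_i}(x_i)$. Let $\tilde v$ equal $u^{\nu_i}_{x_i}$ in $Q_i$ and $v$ elsewhere. Then
\begin{equation}\label{rest}
|D\tilde v|\Big(U\setminus\bigcup_iQ_i'\Big)+\|\tilde v-v\|_{L^1}\le C\eta .
\end{equation}

\step{2: construction}
Put $s_k:=\Reg_k\tilde v$. For large $k$ it equals $\bar u^{\nu_i}_{x_i,\e_k}$ on $Q_i'$. Let $u_k$ be a competitor for $\m_k(s_k,Q'_i)$, optimal up to $\e_k$, in each $Q_i'$. Let $u_k=\ph{s_k}$ elsewhere.

If $a_k\le b_k$ we may assume $a_k\le u_k\le b_k$. Indeed,
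\begin{equation}\label{lattice}
e_k(u\vee w)+e_k(u\wedge w)=e_k(u)+e_k(w)\quad\text{a.e.},
\end{equation}
so by \ref{f2} truncating a competitor at $a_k$ and $b_k$ does not increase its energy.

Let $\varphi_i:=\sup_{Q_i}\varphi$. Apply Proposition \ref{prop:fund} to the $i$-th competitor, with $A=Q'_i$, $\psi=0$, and $(\varphi_i-\varphi)^+$ in place of $\varphi$. Together with Lemma \ref{lem:m}(iii) it gives, for large $k$,
\[
\int_{Q_i'}(\varphi_i-\varphi)\big(e_k(u_k)-N_k(s_k)\big)\dx\ge-C\rho_i\lambda_k(s_k,Q_i')-C\int_{Q_i'}\Lambda_k\dx\ge-C\rho_i^n .
\]
Since $|\m_k(s_k,Q_i')|\le C\rho_i^{n-1}$, it follows that
\[
\int_{Q_i'}\varphi\,\big(e_k(u_k)-N_k(s_k)\big)\dx\le\varphi(x_i)\m_k(s_k,Q_i')+C\rho_i^n+o(1).
\]
The same integral over the complement of $\bigcup_iQ_i'$ is at most $C\eta$ for large $k$, by \eqref{layer}, Lemma \ref{lem:reg} and \eqref{rest}. Finally,
\[
\G_k(u_k,\varphi)=\int\varphi\,\big(e_k(u_k)-N_k(s_k)\big)\dx-\int s_kJ_k\cdot\nabla\varphi\dx,
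\]
and the last integral tends to $\int\tilde vJ\cdot\nabla\varphi\dx$. By \eqref{good} and \eqref{rest},
\[
\limsup_k\G_k(u_k,\varphi)\le\G_\infty(v,\varphi)+C\eta .
\]
Also $\limsup_k\|u_k-\ph v\|_{L^1(K)}\le C\eta$ for every compact $K$. For large $k$ we have $u_k=\ph v$ at distance greater than $C\eta$ from $\supp|Dv|$. A diagonal argument in $\eta$, together with (i), ends the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
Here $J=0$ and $\ph v=v$. Functions in $W^{1,1}(A;[0,1])$ extend to elements of $\U$. By \cite[Proposition 3.21]{AFP} and the coarea formula, $v$ extends to $BV(\R^n;\{0,1\})$ with $|Dv|(\partial A)=0$. Since $e_k\ge0$, the lower bound follows from (i) with $\varphi\uparrow\chi_A$, and the upper bound from (ii) with $\varphi\downarrow\chi_{\overline A}$.

For the last assertion let $\Phi(t):=\int_0^tw$. If $\F_k(u_k,A)\le C$, then $\Phi(u_k)$ is bounded in $W^{1,1}(A)$ and $\int_Aw(u_k)\dx\le C\e_k$. Since $\Phi$ is strictly increasing, a subsequence of $(u_k)$ converges in $L^1(A)$, and its limit belongs to $BV(A;\{0,1\})$.
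\end{proof}

\section{Stochastic homogenisation}\label{s:hom}

We use two ergodic theorems \cite{AK,Kr}.
\begin{itemize}
\item If $X$ is stationary and $\int_Y|X|^q\dx\in L^\infty(\Omega)$, then almost surely $X(\omega,\cdot/\e)\rightharpoonup\E[\int_YX\dx\,|\,\mathcal I]$ in $L^q_\loc$ as $\e\to0$.
\item Let $\mu(\omega,A)$ be defined on boxes with integer vertices. Suppose it is measurable in $\omega$, subadditive under partitions, and satisfies $\mu(\omega,A+z)=\mu(\tau_z\omega,A)$ and $|\mu(\omega,A)|\le C|A|$. Then $N^{-n}\mu(\omega,Q_N)$ converges almost surely as $N\to\infty$ through even integers.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
In Steps 1--3 we fix $\nu$ and a profile, and set
\[
\mu(\omega,A):=\int_\R\m_\omega(\bar u^\nu_{t\nu,1},A)\dt .
\]

\step{1: measurability}
Set $f=+\infty$ for $u\notin[0,1]$. The functions $\phi\in W^{1,1}(\R^n)$ with compact support in $A$ form a Borel subset of a separable Banach space. Taking limits of averages over balls, we obtain versions of $\phi(x)$ and $\nabla\phi(x)$ that are Borel in $(\phi,x)$. Likewise $\nabla a$ and $\nabla b$ have jointly measurable versions. By Tonelli's theorem, the energy on $A$ of $a+\bar u^\nu_{t\nu,1}(b-a)+\phi$ is measurable in $(\omega,t,\phi)$.

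By the measurable projection theorem \cite[Theorem III.23]{CV}, its infimum over $\phi$ is measurable for the completion of $P\otimes\mathcal L^1$. So $\mu(\cdot,A)$ is measurable.

\step{2: a subadditive process in dimension $n$}
Each point belongs to $Z^*(\bar u^\nu_{t\nu,1})$ for a set of $t$ of measure at most $C$. Lemma \ref{lem:m} therefore gives, for disjoint open sets $A_i\subset A$,
\[
|\mu(\omega,A)|\le C\int_A\Lambda\dx,\qquad\mu(\omega,A)\le\sum_i\mu(\omega,A_i)+C\int_{A\setminus\bigcup_iA_i}\Lambda\dx .
\]
A shift in $t$ shows that $\mu(\omega,A+z)=\mu(\tau_z\omega,A)$ for every $z\in\Z^n$. Hence $N^{-n}\mu(\omega,Q_N)\to\sigma_\nu(\omega)$ almost surely. Comparing $Q_N+z$ with a slightly larger centred cube shows that $\sigma_\nu$ is invariant. By dominated convergence, $N^{-n}\E[\mu(\cdot,Q_N)|\mathcal I]\to\sigma_\nu$ almost surely too.

We claim that almost surely, for all bounded open polyhedra $A$,
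\begin{equation}\label{vol}
\lim_{\e\to0}\e^n\mu(\omega,A/\e)=\sigma_\nu(\omega)|A| .
\end{equation}
Apply subadditivity to each of the $N^n$ grids of integer translates of $Q_N$, and average over the grids. The additive ergodic theorem bounds the limsup in \eqref{vol} by $|A|N^{-n}\E[\mu(\cdot,Q_N)|\mathcal I]$, and so by $\sigma_\nu|A|$. For a centred cube $Q_R$ the liminf is at least $\sigma_\nu|Q_R|$, by comparison with the next cube of even side. For $A\Subset Q_R$, subadditivity and the upper bound for $Q_R\setminus\overline A$ now give \eqref{vol}.

\step{3: the cell problem}
Fix $\omega$ satisfying \eqref{vol}, any sequence $\e_k\to0$, and any $x$ and $\rho$. Let $h_k^t:=\bar u^\nu_{x+t\nu,\e_k}$ and $I_0:=(-\rho/2,\rho/2)$. For an open interval $I\subset I_0$ let $A_I:=\{y\in Q^\nu_\rho(x):(y-x)\cdot\nu\in I\}$.

Suppose $t$ is at distance greater than $C\e_k$ from $\partial I$. By Lemma \ref{lem:m}, $\m_k(h^t_k,Q^\nu_\rho(x))\le\m_k(h^t_k,A_I)$ if $t\in I$, and $\m_k(h^t_k,A_I)=0$ if $t\notin I$. By scaling, $\int_\R\m_k(h^t_k,A_I)\dt=\e_k^n\mu(\omega,A_I/\e_k)$. So \eqref{vol} gives
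\[
\limsup_k\int_I\m_k(h^t_k,Q^\nu_\rho(x))\dt\le\sigma_\nu\rho^{n-1}|I| .
\]
For $I=I_0$ the limit exists and equality holds. Using the inequality on the complementary intervals, we see that the same is true for every $I$.

Let $\rho_1<\rho<\rho_2$. By Lemma \ref{lem:comp}, for small $|t|$,
\begin{align*}
\limsup_k\big(\m_k(x,\nu,\rho)-\m_k(h^t_k,Q^\nu_{\rho_1}(x))\big)&\le C(\rho^{n-1}-\rho_1^{n-1})+C|t|\rho^{n-2},\\
\limsup_k\big(\m_k(h^t_k,Q^\nu_{\rho_2}(x))-\m_k(x,\nu,\rho)\big)&\le C(\rho_2^{n-1}-\rho^{n-1})+C|t|\rho^{n-2}.
\end{align*}
Average over $|t|<\delta$ using Fatou's lemma. Then let $\delta\to0$ and $\rho_1,\rho_2\to\rho$. We obtain $\m_k(x,\nu,\rho)\to\sigma_\nu\rho^{n-1}$.

\step{4: conclusion}
Apply Step 3 to a countable set of directions whose matrices are dense in $\{R_\nu\}$. Given any $\nu$, choose $\nu_j$ in this set with $R_{\nu_j}\to R_\nu$. For any $x$, $\rho$ and any profile, \eqref{comp} gives
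\[
\rho^{n-1}\limsup_j\sigma_{\nu_j}\le\liminf_k\m_k(x,\nu,\rho)\le\limsup_k\m_k(x,\nu,\rho)\le\rho^{n-1}\liminf_j\sigma_{\nu_j}.
\]
Hence $\fh=\lim_j\sigma_{\nu_j}$ exists, is measurable and invariant, and $f'=f''=\fh$ along every sequence $\e_k\to0$. The additive ergodic theorem gives $J_k\rightharpoonup0$. So Theorem \ref{thm:main} applies to the whole sequence.

By (i), (ii) and a diagonal argument, $\G_\infty(\cdot,\varphi)$ is $L^1_\loc$-lower semicontinuous on $BV_\loc(\R^n;\{0,1\})$. Let $\sigma$ be the one-homogeneous extension of $\fh$, and let $\xi_1,\xi_2$ be linearly independent. Approximating a half-space with normal direction $\xi_1+\xi_2$ by staircases with normal directions $\xi_1,\xi_2$ gives $\sigma(\xi_1+\xi_2)\le\sigma(\xi_1)+\sigma(\xi_2)$. Approximating the empty set by thin slabs gives $\sigma(\nu)+\sigma(-\nu)\ge0$. Thus $\sigma$ is convex.
\end{proof}

\section{Compactness and the full $\Gamma$-limit}\label{s:full}

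Let $X$ be bounded and stationary. Almost surely, for all $v_k$ as in \eqref{adj},
\begin{equation}\label{avg}
v_k\,\big(X(\cdot/\e_k)-\bar X\big)\overset*\rightharpoonup0 .
\end{equation}
Indeed, $\|v_k-v_k*\varrho_{\ell\e_k}\|_{L^1}\le\ell\e_k|Dv_k|(\R^n)\to0$ for each $\ell\in\N$. Test with a Lipschitz function and move the convolution onto $X$. By the ergodic theorem the limsup is at most a constant times $\E\int_Y|X*\varrho_\ell-\bar X|\dx$, which vanishes as $\ell\to\infty$.

\subsection{A duality estimate}
Fix a countable dense set of non-zero points at which $\sigma$ is differentiable, and let $\W_0\subset\W$ be the set of gradients at these points. By Euler's identity and continuity, $\sigma(\xi)=\sup_{p\in\W_0}p\cdot\xi$ for all $\xi$. In the next result it is essential that the test functions may depend on $k$.

\begin{proposition}\label{prop:dual}
Almost surely the following holds. Let $\e_k\to0$, let $\sup_k\En_k(u_k)<\infty$, and let $v_k$ be as in \eqref{adj}. Let $p_1,\dots,p_N\in\W_0$, and let $\varphi^1_k,\dots,\varphi_k^N\ge0$ be equi-Lipschitz on $\R^n$ with $\sum_i\varphi^i_k=1$. Then
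\begin{equation}\label{dual}
\liminf_k\Big(\En_k(u_k)+\sum_i\int v_k\,p_i\cdot\nabla\varphi^i_k\dx\Big)\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $A$ be a centred cube of integer side containing the unit neighbourhoods of $D$ and of all the sets $\supp v_k$. Fix $\ell\in\N$. Divide each $\ell\e_k$-cell into $n!$ open simplices $\Sigma$ according to the order of the coordinates.

\step{1: reduction to finitely many gradients}
At the vertices, round the partial sums $\varphi_k^1+\dots+\varphi_k^i$ down to multiples of $\ell\e_k$. Interpolate affinely, and take successive differences. We obtain $\tilde\varphi^i_k\ge0$ whose sum is a constant at most $1$, with $|\tilde\varphi^i_k-\varphi^i_k|\le C\ell\e_k$. Their gradients lie in a finite set $\Xi_0\subset\Z^n$, which contains $0$ and is independent of $k$ and $\ell$. In this proof $C$ may depend on $\Xi_0$, $N$ and $A$. Since $\En_k\ge0$, and by \eqref{adj},
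\begin{equation}\label{round}
\sum_i\G_k(u_k,\tilde\varphi^i_k)\le\En_k(u_k),\qquad\int v_k\nabla(\tilde\varphi^i_k-\varphi^i_k)\dx\to0 .
\end{equation}

Write $p_i=\nabla\sigma(\xi_i)$. Take an integer $R$ so large that $\Xi:=\bigcup_i(R\xi_i+\Xi_0)$ does not contain $0$, and an integer $L\ge\max_{\zeta\in\Xi}|\zeta|$. For $\zeta\in\Xi$ and a polyhedron $E$ set
\[
\mu_k(\zeta,E):=\int_\R\m_k\Big(T\Big(\frac{r(\zeta\cdot x-t)}{L\e_k}\Big),E\Big)\dt .
\]
Steps 2--4 of Section \ref{s:hom}, with the profile $T(r|\zeta|\,\cdot/L)$, give $\mu_k(\zeta,E)\to\sigma(\zeta)|E|$ almost surely. Put
\[
\delta_\ell:=\lim_k\sum_{\Sigma\subset A}\Big(\Big|\int_\Sigma J_k\dx\Big|+\sum_{\zeta\in\Xi}\big|\mu_k(\zeta,\Sigma)-\sigma(\zeta)|\Sigma|\big|\Big).
\]
By the additive ergodic theorem for $(\tau_{\ell z})_z$, this limit exists almost surely and does not depend on $(\e_k)$. Its expectation is $|A|\ell^{-n}$ times the expectation of the same sum, for $\e_k=1$, over the simplices in $\ell Y$. This tends to $0$ as $\ell\to\infty$, by dominated convergence. Fatou's lemma gives $\liminf_\ell\delta_\ell=0$ almost surely. Only countably many choices of $A,\Xi,L$ occur, so one null set serves for all.

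\step{2: a competitor for a family of planar problems}
Fix $i$, and write $\xi=R\xi_i$, $\varphi=\tilde\varphi^i_k$, $\e=\e_k$ and $s=\Reg_kv_k$. Call a simplex $\Sigma\subset A$ \emph{good} if $s$ equals a constant $j(\Sigma)\in\{0,1\}$ on it. Let $A_k$ be the part of $A$ not covered by good simplices. By Lemma \ref{lem:reg} and \eqref{adj},
\begin{equation}\label{small}
|A_k|+\|s-v_k\|_{L^1}+\|u_k-\ph s\|_{L^1}\to0 .
\end{equation}

Set $\kappa:=L(1/r+\ell\sqrt n)$, $\Psi_0:=\xi\cdot x$ and $\Psi_1:=\Psi_0+\varphi+2\kappa\e$. Define the slow functions
\[
s^j_t:=T\Big(\frac{r(\Psi_j-t)}{L\e}\Big)\quad(j=0,1),\qquad s_t:=s^0_t\vee(s\wedge s^1_t),
\]
and the sets $U_t:=\{x\in A:\Psi_0+\kappa\e<t<\Psi_1-\kappa\e\}$. Then
\[
s_t=s^0_t\ \text{ near }\partial A,\qquad s_t=s\ \text{ on }U_t,\qquad s_t=s_t^{j(\Sigma)}\ \text{ on each good }\Sigma .
\]
If a good simplex meets $Z(s_t)$, then $|\Psi_{j(\Sigma)}-t|<\kappa\e$ on it, so it is disjoint from $U_t$. On the other good simplices $\m_k(s_t,\Sigma)=0$. Lemma \ref{lem:m} therefore gives
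\[
\m_k(s^0_t,A)\le\m_k(s,U_t)+\sum_{\Sigma\text{ good}}\m_k(s_t^{j(\Sigma)},\Sigma)+\frac C\e\int_{(A_k\cap Z(s_t))\setminus U_t}\Lambda_k\dx .
\]

\step{3: integration in $t$}
A point of $Z(s_t)$ satisfies $\Psi_0-L\e/r<t<\Psi_1$. Hence each point of $A$ lies in $Z(s_t)\setminus U_t$ for a set of $t$ of measure at most $3\kappa\e$. By \eqref{small} and the equi-integrability of $\Lambda_k$, the integral of the last term tends to $0$. Proposition \ref{prop:fund} with $\psi=\Psi_0+\kappa\e$, and \eqref{small}, give
\[
\int_\R\m_k(s,U_t)\dt\le\G_k(u_k,\varphi)+\int s\,J_k\cdot\nabla\varphi\dx+o(1).
\]
The integral on the right is at most $C\delta_\ell+o(1)$, because $s\nabla\varphi$ is constant on each good simplex. We obtain
\[
\mu_k(\xi,A)\le\G_k(u_k,\varphi)+\sum_{\Sigma\text{ good}}\mu_k\big(\xi+j(\Sigma)\nabla\varphi|_\Sigma,\Sigma\big)+C\delta_\ell+o(1).
\]
By the definition of $\delta_\ell$ and \eqref{small}, this implies
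\[
\G_k(u_k,\tilde\varphi^i_k)+\int v_k\big(\sigma(R\xi_i+\nabla\tilde\varphi^i_k)-\sigma(R\xi_i)\big)\dx\ge-C\delta_\ell-o(1).
\]
Sum over $i$ and use \eqref{round}. The left-hand side of \eqref{dual} is then at least
\[
-C\delta_\ell-C\max_i\max_{\zeta\in\Xi_0}\big|\sigma(R\xi_i+\zeta)-\sigma(R\xi_i)-p_i\cdot\zeta\big| .
\]
Let $\ell\to\infty$ along a sequence with $\delta_\ell\to0$, and then $R\to\infty$. The maximum tends to $0$ because $\sigma$ is one-homogeneous and differentiable at each $\xi_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
For Steps 1 and 2 let $\sup_k\En_k(u_k)<\infty$, and take $v_k$ as in \eqref{adj}. Along a subsequence, $v_k\overset*\rightharpoonup v$. By \eqref{avg}, $u_k\overset*\rightharpoonup\bar a+v(\bar b-\bar a)$. In particular $v=0$ outside $D$.

\step{1: lower bound}
Fix $\delta,\eta>0$. Since $\nabla(v*\varrho_\delta)$ is continuous with compact support, there are a finite Lipschitz partition of unity $(\varphi^i)$ and $p_i\in\W_0$ with
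\[
\sum_i\int\varphi^i\,p_i\cdot\nabla(v*\varrho_\delta)\dx\ge\int\sigma(\nabla(v*\varrho_\delta))\dx-\eta .
\]
Apply \eqref{dual} to the functions $\varphi^i*\varrho_\delta$. As $\delta$ and $\eta$ are arbitrary, $\liminf_k\En_k(u_k)\ge\Per(v)$.

\step{2: compactness for non-degenerate $\sigma$}
Now $\W_0$ contains $n+1$ affinely independent points; let $\bar p$ be their barycentre. Let $\psi_k\colon\R^n\to\R^n$ be equi-Lipschitz and tend to $0$ uniformly. For any $\beta\in\R$ and large $k$, the barycentric coordinates of $\bar p+\beta\psi_k$ are admissible in Proposition \ref{prop:dual}. So $\liminf_k\beta\int v_k\Div\psi_k\dx\ge-\sup_k\En_k(u_k)$ for all $\beta$, which forces $\int v_k\Div\psi_k\dx\to0$. Since $\Div\psi_k\overset*\rightharpoonup0$, we get
\begin{equation}\label{osc}
\int(v_k-v)\Div\psi_k\dx\to0 .
\end{equation}

Let $\phi_k$ be the gradient of the Newtonian potential of $v_k-v$, multiplied by a fixed cut-off function equal to $1$ on a ball containing all the supports. Then $\Div\phi_k=v_k-v$ on that ball, and $\phi_k$ is bounded in $W^{1,2}$. Moreover $\phi_k\to0$ uniformly, since the kernel is locally integrable and $v_k-v\overset*\rightharpoonup0$.

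By Lipschitz truncation \cite[Section 6.6.3]{EG}, for each $R>0$ there are $CR$-Lipschitz maps $\psi_k$ equal to $\phi_k$ outside a set of measure at most $C/R^2$. Hence $\|\nabla\psi_k-\nabla\phi_k\|_{L^1}\le C/R$. Truncating the components at $\pm\|\phi_k\|_\infty$, we may assume $\psi_k\to0$ uniformly. By \eqref{osc},
\[
\limsup_k\int|v_k-v|^2\dx=\limsup_k\int(v_k-v)\Div\phi_k\dx\le C/R .
\]
So $v_k\to v$ strongly, $v$ takes values in $\{0,1\}$, and $u_k-\ph v\to0$ in $L^1$. Since $\Per(v)<\infty$ and $\W$ contains a ball, $v\in BV(\R^n)$.

\step{3: upper bound}
If $v\in BV(\R^n;\{0,1\})$ has compact support in $D$, Theorem \ref{thm:hom} with $\varphi=1$ on $D$ provides an admissible recovery sequence. The $\Gamma$-limsup is lower semicontinuous, and $\Per(v(\cdot/\theta))=\theta^{n-1}\Per(v)$. Letting $\theta\uparrow1$ removes the assumption of compact support in $D$. This proves (i).

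Suppose now that $\sigma(\nu)+\sigma(-\nu)=0$ for some $\nu\in\Sph$. Subadditivity gives $\sigma(\xi+t\nu)=\sigma(\xi)+t\sigma(\nu)$ for all $\xi$ and all $t\in\R$. By dilation and mollification it suffices to treat $v\in C^\infty_c(D;[0,1])$. Set
\[
v_{j,t}:=\lfloor v+j\,x\cdot\nu+t\rfloor-\lfloor j\,x\cdot\nu+t\rfloor .
\]
These functions take values in $\{0,1\}$ and vanish outside $\supp v$. They converge weakly$^*$ to $v$ as $j\to\infty$, uniformly in $t$. By the coarea formula they belong to $BV$ for a.e.\ $t$, and
\[
\int_0^1\Per(v_{j,t})\dt=\int_D\big(\sigma(\nabla v+j\nu)-j\sigma(\nu)\big)\dx=\Per(v).
\]
Choose $t_j$ with $v_{j,t_j}\in BV$ and $\Per(v_{j,t_j})\le\Per(v)$. The lower semicontinuity of the $\Gamma$-limsup gives (ii).
\end{proof}

\subsection{Adjacent ground states}
\begin{proof}[Proof of Proposition \ref{prop:adj}]
Suppose first that a third stationary ground state $c$ lies between $a$ and $b$. Then $\bar a<\bar c<\bar b$. Let $B\Subset D$ be a ball. Theorem \ref{thm:hom} for the pair $a,c$ gives $u_k$ of bounded energy with $u_k-c(\cdot/\e_k)\to0$ in $L^1(B)$. If \eqref{adj} held, \eqref{avg} would give
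\[
\liminf_k\|u_k-\ph{v_k}\|_{L^1(B)}\ge|B|\min\{\bar c-\bar a,\bar b-\bar c\}>0,
\]
a contradiction. We now prove the converse.

\step{1: strong comparison}
Extend $V$ affinely to $u\in\R$. By the sign conditions, truncation to $[0,1]$ does not increase the energy. So ground states solve $2\Div(\mathbf A\nabla u)=\partial_uV(x,u)$. The difference of two ordered ground states solves a linear equation with bounded coefficients. By Harnack's inequality \cite[Theorem 8.20]{GT}, it is either identically zero or everywhere positive. In particular, by ergodicity, $a<b$ everywhere almost surely.

\step{2: optimal invariant measures}
Regard $y=(\mathbf A,V,a,b)$ as an element of a Polish space with the topology of $L^1_\loc$, where $V$ is a $C^1([0,1])$-valued function of $x$. Let $\hat P$ be its law. Consider the $\Z^n$-invariant probability measures $\pi$ on pairs $(y,u)$, $u\in L^1_\loc(\R^n;[0,1])$, with first marginal $\hat P$. Let $F(u,A)$ be the energy at unit scale, equal to $+\infty$ if $u\notin W^{1,2}(A)$. It is lower semicontinuous in $(y,u)$. Set
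\[
\mathfrak e(\pi):=2^{-n}\int F(u,Q_2)\dd\pi,\qquad\mathfrak e_0:=2^{-n}\,\E F(a,Q_2).
\]
Apply \eqref{cut-est} with $s=0$ and $g=r(\dist(\cdot,\R^n\setminus Q_N)-1)^+$. It gives $F(a,Q_N)\le F(u,Q_N)+CN^{n-1}$, so $\mathfrak e(\pi)\ge\mathfrak e_0$. Call $\pi$ \emph{optimal} if equality holds.

If $\pi$ is optimal, then $u$ is almost surely a ground state. Otherwise, by separability, there are an even $N$ and $\phi\in C_c^\infty(Q_N)$ such that $T(u+\phi)$ has less energy than $u$ in $Q_N$ with positive probability. Make the corresponding replacement in each cube $Nz+Q_N$ where it lowers the energy, and average the resulting law over the $N^n$ shifts. This lowers $\mathfrak e$, a contradiction.

Since $\hat P$ is ergodic, almost every ergodic component of an optimal measure has first marginal $\hat P$ and is optimal. Let $\pi$ be ergodic and optimal, and let $u,u'$ be conditionally independent copies given $y$. Their joint law is invariant. By \eqref{lattice} the laws of $(y,u\wedge u')$ and $(y,u\vee u')$ are optimal. Step 1, applied to $u\wedge u'\le u$, shows that almost surely $u\le u'$ or $u>u'$ everywhere.

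By the ergodicity of $\pi$, the functions $u$ and $u'$ have the same spatial mean. So $|u-u'|$ has zero spatial mean, and hence zero expectation. Thus $u$ is a function of $y$, that is, a stationary ground state. By hypothesis, every optimal measure with $a\le u\le b$ is therefore carried by $\{u=a\}\cup\{u=b\}$.

\step{3: conclusion}
Fix a centred cube $A\Supset D$. By the ergodic theorem, for almost every $\omega$ the translates of $y(\omega)$ by $z\in\Z^n\cap A/\e$ equidistribute to $\hat P$ as $\e\to0$, and the mean energy of $a$ converges to $\mathfrak e_0$. Fix such an $\omega$, and let $\sup_k\En_k(u_k)<\infty$.

Let $\pi_k$ be the average, over $z\in\Z^n\cap A/\e_k$, of the Dirac masses at the translates of $(y(\omega),u_k(\e_k\cdot))$. The energy bound gives $\mathfrak e(\pi_k)\to\mathfrak e_0$ and, by Rellich's theorem, tightness. By lower semicontinuity every limit point $\pi$ is optimal, and it satisfies $a\le u\le b$. So it is carried by $\{u=a\}\cup\{u=b\}$.

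On each $\e_k$-cell set $v_k=1$ if $u_k$ is strictly closer to $b_k$ than to $a_k$ in $L^1$ of that cell, and $v_k=0$ otherwise. Consider the following two bounded functions of $(y,u)$:
\begin{itemize}
\item the minimum of $\|u-a\|_{L^1(Y)}$ and $\|u-b\|_{L^1(Y)}$;
\item the number of cells adjacent to $Y$ on which the above rule gives a value different from that on $Y$.
\end{itemize}
Their $\pi_k$-integrals bound the two terms in \eqref{adj}, up to a constant. Since $a<b$, both functions vanish and are continuous at $\pi$-a.e.\ point. Hence \eqref{adj} holds.
\end{proof}

\begin{remark}
If $a$ and $b$ are the only stationary ground states of such an integrand, the last proof does not need $a_k\le u_k\le b_k$. Neither does Proposition \ref{prop:dual}. Theorem \ref{thm:full} then holds without this constraint in $\En_k$.
\end{remark}

\appendix
\section*{Appendix}
\setcounter{theorem}{0}
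\setcounter{equation}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{lemma}\label{lem:flux}
Under \ref{f1}--\ref{f3} there are fields $J_k$ satisfying \eqref{flux}. Under \ref{FF} one can take $J_k=\hat J(\omega,\cdot/\e_k)$, with $\hat J$ stationary and $\E[\int_Y\hat J\dx\,|\,\mathcal I]=0$.
\end{lemma}

\begin{proof}
By scaling we may assume $\e_k=1$. Let $h:=e_k(b_k)-e_k(a_k)$, so that $|h|\le\Lambda_k$. Let $U$ be a finite union of unit cells, and put $s:=T(r\dist(\cdot,\R^n\setminus U))$. Comparing $a_k$ with $\ph s$, and $b_k$ with $\ph{1-s}$, gives
\[
\Big|\int_Uh\dx\Big|\le\int_{U\cap\{s<1\}}\Lambda_k\dx\le C\,\Hn(\partial U).
\]
Let $\phi$ be Lipschitz with compact support, and let $\bar\phi$ be its average on each cell. The coarea formula yields $|\int h\bar\phi\dx|\le C|D\bar\phi|(\R^n)\le C\int|\nabla\phi|\dx$. We estimate $\int h(\phi-\bar\phi)\dx$ on each cell by the inequalities of H\"older and Poincar\'e. With $q'=q/(q-1)$ we find
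\begin{equation}\label{HB}
\Big|\int h\phi\dx\Big|\le C\sum_{z\in\Z^n}\|\nabla\phi\|_{L^{q'}(z+Y)} .
\end{equation}
The Hahn--Banach theorem in $\ell^1(\Z^n;L^{q'}(Y;\R^n))$ now gives $J_k$.

Assume \ref{FF}, and let $\phi$ be stationary with $\phi$ and $\nabla\phi$ bounded. Multiply $\phi$ by a cut-off function of unit slope equal to $1$ on $Q_N$, and apply \eqref{HB}. Taking expectations, dividing by $N^n$ and letting $N\to\infty$, we obtain
\[
\Big|\E\int_Yh\phi\dx\Big|\le C\,\E\|\nabla\phi\|_{L^{q'}(Y)} .
\]
By the Hahn--Banach theorem there is $\hat J\in L^\infty(\Omega;L^q(Y;\R^n))$ such that $\E\int_Yh\phi\dx=-\E\int_Y\hat J\cdot\nabla\phi\dx$ for all such $\phi$. Extend $\hat J$ to a stationary field. Choose $\phi(\omega,x)=\sum_zX(\tau_z\omega)\phi_0(x-z)$, with $X\in L^\infty(\Omega)$ and $\phi_0\in C_c^\infty(\R^n)$. Stationarity gives
\[
\E\Big[X\int_{\R^n}\big(h\phi_0+\hat J\cdot\nabla\phi_0\big)\dx\Big]=0 .
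\]
Letting $\phi_0$ range over a countable dense family shows that $\Div\hat J=h$ almost surely. Finally we subtract $\E[\int_Y\hat J\dx\,|\,\mathcal I]$, which is bounded, invariant and constant in $x$.
\end{proof}

\end{document}
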